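\documentclass[11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,mathtools,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{remark}
\newtheorem{question}[lemma]{Question}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\x{\mathbf{x}}
\def\n{\mathbf{n}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\title[Abstract linearity and strong conciseness]{Abstract linearity and strong conciseness of pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is a long-standing problem whether a non-abelian free pro-$p$ group is linear as an abstract group. We solve it in degree two for all odd primes $p$, by writing down a non-trivial element of the free pro-$p$ group of rank two that lies in the kernel of every homomorphism to $\GL_2(R)$, for every commutative ring $R$. No continuity is assumed. This removes the topological hypotheses from a theorem of Zubkov, gives a pro-$p$ identity of $2\times 2$ matrices in closed form, and shows that non-abelian free $\Q$-groups have no faithful two-dimensional representation over a field. We also prove that every word is strongly concise in pro-$p$ groups that are abelian-by-(finite rank), which answers a question of de las Heras and Zozaya for virtually pronilpotent groups.
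\end{abstract}
\maketitle

\section{Introduction}

A profinite group is \emph{linear} if, as an abstract group, it embeds in $\GL_d(K)$ for some $d$ and some field $K$. It is \emph{topologically linear} if it embeds continuously in $\GL_d(\Lambda)$ for some commutative profinite ring $\Lambda$. Linearity has strong consequences for word maps. A word $w$ is \emph{strongly concise} in a profinite group $G$ if the verbal subgroup $w(G)$ is finite as soon as the set $w\{G\}$ of values of $w$ has fewer than $2^{\aleph_0}$ elements (\textit{cf.}~\cite{DKS}). De las Heras and Zozaya~\cite{HZ} proved that all words are strongly concise in linear profinite groups, and also in pro-$p$ completions of residually $p$ linear groups. When comparing the two classes, they point out that the linearity of non-abelian free pro-$p$ groups is undecided.

This problem, with commutative rings in place of fields, is Problem~14.40 of the Kourovka Notebook~\cite{Kou}. Its topological version is Problem~14.42, for which a negative answer was conjectured by Lubotzky and Shalev~\cite[Conjecture 3.8]{LS}; see \cite[\S 6]{JZ} for a discussion of both versions. The partial results that we know of all concern continuous representations. Zubkov~\cite{Zu} showed that, for odd $p$, a non-abelian free pro-$p$ group does not embed continuously in $\GL_2(\Lambda)$, and Ben-Ezra and Zelmanov~\cite{BZ} did the same for $p=2$ and $\Lambda$ of characteristic $2$. Barnea and Larsen~\cite{BL} treated all degrees over local fields, and Zelmanov announced the topological statement for $p$ large with respect to $d$ (\textit{cf.}~\cite[\S 1]{BZ}).

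Zubkov obtains an element of the kernel as the limit of an infinite sequence of corrections (\textit{cf.}~\cite[\S 2.3]{BZ}). Such an argument cannot apply to an abstract homomorphism, which need not respect limits. We replace the limit by two square roots, which every homomorphism respects.

\medskip

Let $p$ be odd and let $F$ be the free pro-$p$ group on $x$ and $y$. Each element $g$ of a pro-$p$ group has a unique square root $g^{1/2}$. Writing $[x,y]=x^{-1}y^{-1}xy$, we define in $F$
\[
h=\Bigl[\,x\,[x,y]^{1/2},\ x^2\,[x^2,y]^{1/2}\,\Bigr]
\qquad\text{and}\qquad
\theta=\Bigl[\,h,\ \bigl[[x,y],[x^2,y]\bigr]\Bigr].
\]
Our main result reads as follows.

\begin{theorem}
\label{thm: main}
Let $p$ be an odd prime. Then $\theta\neq 1$, and $\rho(\theta)=1$ for every commutative ring $R$ and every homomorphism of abstract groups $\rho\colon F\to\GL_2(R)$. In particular, no non-abelian free pro-$p$ group is isomorphic, as an abstract group, to a subgroup of $\GL_2(R)$.
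\end{theorem}

Over fields and over local pro-$p$ rings, the shorter element $h$ is already an identity. We write $\GL_2^1(\Lambda)$ for the first congruence subgroup over a local ring $\Lambda$.

\begin{corollary}
\label{cor: identity}
Let $p$ be odd and let $G$ be a pro-$p$ group. Suppose that $G$ embeds abstractly in $\GL_2(K)$ for a field $K$, or in $\GL_2^1(\Lambda)$ for a commutative local pro-$p$ ring $\Lambda$. Then $G$ satisfies the non-trivial pro-$p$ identity $h(x,y)=1$.
\end{corollary}

Since the obstruction involves only finitely many equations, it also applies to discrete groups. A \emph{$\Q$-group} is a group in which every element has a unique $n$th root for each $n\geq 1$. The linearity of free $\Q$-groups is another well-known problem. Jaikin-Zapirain~\cite[Theorem 6.1]{JZ} proved that their finitely generated subgroups are linear.

\begin{corollary}
\label{cor: Q}
The following groups have no faithful two-dimensional representation over any field:
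\begin{itemize}
\item[\textup{(i)}] Golod--Shafarevich pro-$p$ groups, for odd $p$, regarded as abstract groups,
\item[\textup{(ii)}] non-abelian free $\Q$-groups.
\end{itemize}
\end{corollary}

Our second theorem takes strong conciseness beyond linear groups. By \cite[Theorem 1.4]{HZ}, all words are strongly concise in a profinite group with a dense virtually abelian-by-polycyclic subgroup. Question~1.6 of that paper asks whether this holds for all virtually abelian-by-polyprocyclic groups, the difficulty being that a polyprocyclic pro-$p$ group need not have a dense polycyclic subgroup. We avoid dense subgroups by working with Iwasawa algebras. Here there is no restriction on the primes.

\begin{theorem}
\label{thm: concise}
Let $G$ be a profinite group with an open normal pronilpotent subgroup whose Sylow subgroups are abelian-by-(finite rank). Then every word is strongly concise in $G$.
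\end{theorem}

In particular, the question has a positive answer for virtually pronilpotent groups. We do not settle it in general.

Theorem~\ref{thm: main} is likewise not a full solution of the linearity problem. Its proof depends on the existence of square roots and on the Cayley--Hamilton equation being quadratic, so it leaves the following unanswered.

\begin{question}
Does a non-abelian free pro-$p$ group embed abstractly in $\GL_d(K)$ for some field $K$ and some $d\geq 3$, or for $d=p=2$?
\end{question}

\section{Preliminaries}
\label{sec: preliminaries}

Rings have an identity element. We use two standard facts: closed subgroups of free pro-$p$ groups are free pro-$p$ (\textit{cf.}~\cite[Corollary 7.7.5]{RZ}), and the abstract derived subgroup of a finitely generated pro-$p$ group is closed (\textit{cf.}~\cite[Proposition 1.19]{DDMS}).

The element $a(a^{-1}b)^{1/2}$ may be thought of as the midpoint of $a$ and $b$. For $2\times2$ matrices of equal determinant it is proportional to $a+b$, as is well known for the geometric mean of positive definite matrices (\textit{cf.}~\cite[\S 4.1]{Bha}). In these terms, the identity $h=1$ says that for conjugate $a$ and $b$ the midpoints of the pairs $(1,1)$, $(a,b)$ and $(a^2,b^2)$ lie on a line. It was suggested by Hjelmslev's classical theorem that the midpoints of corresponding points of two congruent collinear ranges are collinear.

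\begin{lemma}
\label{lem: midpoints}
Let $R$ be a commutative ring, and let $a,b\in\GL_2(R)$ and $s,t\in\SL_2(R)$ satisfy $s^2=a^{-1}b$ and $t^2=a^{-2}b^2$. Put $m=as$, $n=a^2t$ and $\tau=\tr(s)\tr(t)$. Then
\begin{align}
\tau\,(mn-nm)&=(\tr b-\tr a)(ab-ba),\label{eq: first}\\
s^2t^2-t^2s^2&=\tau\,(st-ts).\label{eq: second}
\end{align}
\end{lemma}

\begin{proof}
By the Cayley--Hamilton theorem, $s^2=\tr(s)s-1$ and $t^2=\tr(t)t-1$, and this gives~\eqref{eq: second}. Multiplying these equations on the left by $a$ and by $a^2$ respectively, we find
\[
\tr(s)\,m=a+b,\qquad
\tr(t)\,n=a^2+b^2=\tr(a)\,a+\tr(b)\,b-(\det a+\det b).
\]
The ring commutator of the two right-hand sides is $(\tr b-\tr a)(ab-ba)$.
\end{proof}

The identity fails in degree three.

\begin{lemma}
\label{lem: triangular}
Let $\alpha,\beta,\gamma$ be distinct positive rational numbers with $\beta^2\neq\alpha\gamma$, and let
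\[
a=\begin{pmatrix}\alpha&0&0\\0&\beta&0\\0&0&\gamma\end{pmatrix},
\qquad
u=\begin{pmatrix}1&1&0\\0&1&1\\0&0&1\end{pmatrix}.
\]
Let $s$ and $t$ be the upper unitriangular square roots of $[a,u]$ and $[a^2,u]$. Then $m=as$ and $n=a^2t$ do not commute.
\end{lemma}

\begin{proof}
Put $b=u^{-1}au$, $D=b-a$, $c=(a+b)/2$ and $\delta=(\alpha-\beta)(\beta-\gamma)$, and let $E$ be the matrix unit in position $(1,3)$. The matrices $D$ and $b^2-a^2$ are strictly upper triangular, with superdiagonals $(\alpha-\beta,\,\beta-\gamma)$ and $(\alpha^2-\beta^2,\,\beta^2-\gamma^2)$ respectively.

If $N$ is strictly upper triangular, the unitriangular square root of $1+N$ is $1+N/2-N^2/8$. Taking $N=a^{-1}D$ and $N=a^{-2}(b^2-a^2)$ yields
\[
m=c-\frac{\delta}{8\beta}\,E,
\qquad
n=\frac{a^2+b^2}{2}-\frac{\delta(\alpha+\beta)(\beta+\gamma)}{8\beta^2}\,E .
\]
Now $(a^2+b^2)/2=c^2+D^2/4=c^2+\delta E/4$ and $cE+Ec=(\alpha+\gamma)E$. Therefore
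\[
n-m^2=\delta\left(\frac14-\frac{(\alpha+\beta)(\beta+\gamma)}{8\beta^2}+\frac{\alpha+\gamma}{8\beta}\right)E
=\frac{\delta(\beta^2-\alpha\gamma)}{8\beta^2}\,E .
\]
This is a non-zero multiple of $E$, and $mE-Em=(\alpha-\gamma)E\neq0$.
\end{proof}

\section{Proof of the main result}
\label{sec: main}

Throughout this section $p$ is odd, and $v=[[x,y],[x^2,y]]$, so that $\theta=[h,v]$.

\begin{proposition}
\label{prop: tau}
Let $R$ be a commutative ring and let $\rho\colon F\to\GL_2(R)$ be a homomorphism of abstract groups. Put $s=\rho([x,y]^{1/2})$, $t=\rho([x^2,y]^{1/2})$ and $\tau=\tr(s)\tr(t)$. Then $s,t\in\SL_2(R)$, and
\[
\tau\,(\rho(h)-1)=0,\qquad \rho(v)-1\in\tau M_2(R).
\]
\end{proposition}

\begin{proof}
The abstract derived subgroup $F'$ is closed, so $F/F'\cong\Z_p^2$ is torsion-free. Hence $[x,y]^{1/2}$ and $[x^2,y]^{1/2}$ belong to $F'$, and $s$ and $t$ have determinant~$1$.

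We apply Lemma~\ref{lem: midpoints} to $a=\rho(x)$ and $b=\rho(y^{-1}xy)$, which have the same trace. Since
\[
\rho(h)-1=m^{-1}n^{-1}(mn-nm)
\quad\text{and}\quad
\rho(v)-1=s^{-2}t^{-2}(s^2t^2-t^2s^2),
\]
the two assertions follow from \eqref{eq: first} and~\eqref{eq: second}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $\rho\colon F\to\GL_2(R)$ be a homomorphism. By Proposition~\ref{prop: tau}, the product of $\rho(h)-1$ and $\rho(v)-1$ is zero in either order. Thus $\rho(h)$ and $\rho(v)$ commute, that is, $\rho(\theta)=1$.

Next we show that $h\neq1$. The upper triangular $3\times3$ matrices over $\Z_p$ with diagonal entries in $1+p\Z_p$ form a pro-$p$ group. This group contains the matrices $a,u,s,t$ of Lemma~\ref{lem: triangular} for $(\alpha,\beta,\gamma)=(1,1+p,1+2p)$, where $\beta^2-\alpha\gamma=p^2$. The continuous homomorphism given by $x\mapsto a$ and $y\mapsto u$ sends $h$ to $[as,a^2t]\neq1$.

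The element $v$ is non-trivial in the abstract free group on $x$ and $y$. Indeed, $[x^2,y]=[x,y]^x[x,y]$, and $[x,y]$ does not commute with $[x,y]^x$.

Suppose now that $\theta=1$. The closed subgroup generated by $h$ and $v$ is then abelian and free pro-$p$, and so it is isomorphic to $\Z_p$. As $h\neq 1$, some power $v^{p^j}$ lies in the closed subgroup generated by $h$. Consider the continuous homomorphism $\sigma\colon F\to\GL_2^1(\Z_p)$ with
\[
\sigma(x)=\begin{pmatrix}1&p\\0&1\end{pmatrix},
\qquad
\sigma(y)=\begin{pmatrix}1&0\\p&1\end{pmatrix}.
\]
For $\sigma$, the element $\tau$ of Proposition~\ref{prop: tau} is congruent to $4$ modulo $p$, so it is a unit. Hence $\sigma(h)=1$, and therefore $\sigma(v)^{p^j}=1$. This is impossible, because $\sigma(x)$ and $\sigma(y)$ freely generate an abstract free group, by the usual ping-pong argument. So $\theta\neq1$.

The last statement holds because every non-abelian free pro-$p$ group contains a copy of $F$.
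\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: identity}]
We have seen that $h\neq1$. Let $g_1,g_2\in G$, and let $\rho$ be the composition of the continuous homomorphism $x\mapsto g_1$, $y\mapsto g_2$ with the given embedding. In the notation of Proposition~\ref{prop: tau}, we are done if $\tau$ is a unit. This is the case over $\Lambda$, where $\tau$ is congruent to $4$ modulo the maximal ideal.

Over $K$, it remains to consider $\tau=0$. Then $s^2=-1$ or $t^2=-1$. As $G$ has no elements of order $2$, it follows that $s=1$ or $t=1$, so $g_2$ commutes with $g_1^2$. By uniqueness of square roots it commutes with $g_1$, and $h(g_1,g_2)=[g_1,g_1^2]=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: Q}]
By a theorem of Zelmanov~\cite{Ze}, every Golod--Shafarevich pro-$p$ group contains a non-abelian free pro-$p$ subgroup. So (i) follows from Theorem~\ref{thm: main}.

For (ii), let $\Gamma$ be a free $\Q$-group, and let $a$ and $g$ be two of its free generators. In $\Gamma$ put
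\[
b=g^{-1}ag,\quad s=[a,g]^{1/2},\quad t=[a^2,g]^{1/2},\quad m=as,\quad n=a^2t .
\]
The real upper triangular $3\times 3$ matrices with positive diagonal form a $\Q$-group. We may therefore map $\Gamma$ to this group, sending $a$ and $g$ to the two matrices displayed in Lemma~\ref{lem: triangular}. This shows that $[m,n]\neq1$. Moreover, the images of $a,m^2,n^2$ have three distinct eigenvalues, while those of $g,s^2,t^2$ are non-trivial and unipotent. A matrix of the first kind never commutes with one of the second, so none of $s^2,t^2,m^2,n^2$ is central in $\Gamma$.

Suppose that $\Gamma\leq\GL_2(K)$. A matrix of trace zero has scalar square, so $s,t,m,n$ all have non-zero trace. We have $\det(s)^2=1$. If $\det s\neq1$, then $\tr(s)s=s^2-1$, and $\tr(s)m=b-a$ has trace zero, a contradiction. Hence $\det s=1$, and in the same way $\det t=1$. Now \eqref{eq: first} gives $mn=nm$, which is false.
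\end{proof}

\section{Abelian-by-(finite rank) groups}
\label{sec: concise}

We now turn to Theorem~\ref{thm: concise}, and $p$ is any prime. Let $Q$ be a virtually pro-$p$ group of finite rank. Then $Q$ is linear over $\Z_p$, it satisfies the ascending chain condition on closed subgroups, its open pro-$p$ subgroups are finitely presented, and $\Z_p[[Q]]$ is left and right Noetherian (\textit{cf.}~\cite[Chapters 3, 4 and 7]{DDMS}). In particular, all words are strongly concise in $Q$, by \cite[Corollary 1.2]{HZ}.

The group $Q$ has arbitrarily small open normal uniform subgroups $U$ that are \emph{extra-powerful}, meaning that $[U,U]\leq U^{p^2}$. Let $g_1,\dots,g_d$ be a minimal generating set of such a $U$, and put $b_i=g_i-1$. Every element of $\Lambda=\Z_p[[U]]$ is uniquely a series
\[
\sum_\alpha\lambda_\alpha\, b_1^{\alpha_1}\cdots b_d^{\alpha_d},\qquad \lambda_\alpha\in\Z_p .
\]
For the filtration by powers of the maximal ideal, $\gr\Lambda$ is the polynomial ring $\F_p[X_0,\dots,X_d]$ in the symbols of $p,b_1,\dots,b_d$ (\textit{cf.}~\cite[Chapter 7]{DDMS}).

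The next proposition adapts Roseblade's use of the Artin--Rees property in polycyclic group rings~\cite{Ro}; see also \cite{Ar} for augmentation ideals in Iwasawa algebras.

\begin{proposition}
\label{prop: AR}
Let $U$ be a soluble extra-powerful uniform pro-$p$ group, let $M$ be a finitely generated $\Z_p[[U]]$-module, and let $Z$ be a submodule on which $U$ acts trivially. Then there is a submodule $M_0$ such that $M_0\cap Z=0$ and $M/M_0$ is finitely generated over $\Z_p$.
\end{proposition}

\begin{proof}
Factor out a submodule that is maximal among those meeting $Z$ trivially. We may thus assume that $Z$ is \emph{essential}, that is, it meets every non-zero submodule non-trivially. We show by induction on $d=\dim U$ that $M$ is then finitely generated over $\Z_p$. For $d=0$ this is clear.

Let $d>0$. The isolator of the last non-zero term of the derived series of the Lie lattice of $U$ is an abelian ideal. It corresponds to a normal subgroup $B\cong\Z_p^r$, with $r\geq1$, such that $U/B$ is uniform (\textit{cf.}~\cite[Proposition 4.31]{DDMS}), and this quotient is again extra-powerful. Choose $g_1,\dots,g_d$ so that $g_1,\dots,g_r$ generate $B$, and let $I$ be the kernel of $\Lambda\to\Z_p[[U/B]]$. Since $B$ is abelian and normal, $I^j$ consists of the series whose monomials all satisfy $\alpha_1+\dots+\alpha_r\geq j$. Hence $\gr I^j=J^j$, where $J=(X_1,\dots,X_r)$.

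Take a surjection $\pi\colon\Lambda^e\to M$, and put $L=\pi^{-1}(Z)$ and $L_j=L\cap I^j\Lambda^e$, with the filtrations induced from $\Lambda^e$. As $IL_j\subseteq L_{j+1}$, the sum $\bigoplus_j\gr L_j$ is a submodule of $\bigoplus_j J^j(\gr\Lambda)^e$ over the Noetherian ring $\bigoplus_jJ^j$. It is therefore finitely generated, and for large $j$ we have
\[
\gr L_{j+1}=J\gr L_j\subseteq\gr(IL_j).
\]
Submodules of $\Lambda^e$ are closed, so $L_{j+1}=IL_j\subseteq IL$. Applying $\pi$, we get $Z\cap I^{j+1}M\subseteq IZ=0$. Since $Z$ is essential, $I^{j+1}M=0$.

Let $M_i=\{\mu\in M\mid I^i\mu=0\}$ for $i\geq 1$. Then $M_1$ is a finitely generated $\Z_p[[U/B]]$-module in which $Z$ is essential, so it is finitely generated over $\Z_p$ by induction. The $\Z_p$-linear map $M_{i+1}\to M_i^{\,r}$ given by $\mu\mapsto(b_1\mu,\dots,b_r\mu)$ has kernel $M_1$. Thus every $M_i$ is finitely generated over $\Z_p$, including $M_{j+1}=M$.
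\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: concise}]
Let $w$ be a non-trivial word in $k$ variables with $|w\{G\}|<2^{\aleph_0}$. The index of a closed subgroup of a profinite group is finite or at least $2^{\aleph_0}$, so every $w$-value has an open centraliser.

We first reduce to a single prime. Let $N=\prod_pN_p$ be the given open subgroup. For fixed $\x\in G^k$ and variable $\n\in N^k$, the element $w(\n\cdot\x)w(\x)^{-1}$ is a product of conjugates of the entries of $\n$ and their inverses, where the conjugating elements depend only on $\x$. So this map $N^k\to N$ is the direct product of its restrictions $N_p^k\to N_p$. Its image has fewer than $2^{\aleph_0}$ elements, and hence almost all the restrictions are trivial.

Letting $\x$ run through a transversal of $N^k$, we find a finite set $S$ of primes, containing the prime divisors of $|G:N|$, such that $w$ is constant on the cosets of $P^k$, where $P=\prod_{p\notin S}N_p$. By the Schur--Zassenhaus theorem, $P$ has a closed complement $G_1$, and $w\{G\}=w\{G_1\}$. We may take $S$ non-empty. Then $G_1\cong G/P$ embeds in the product of the finitely many groups $G/\prod_{q\neq p}N_q$ with $p\in S$, and it suffices to treat each of them.

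Assume then that $N$ is a pro-$p$ group. Take a closed abelian normal subgroup of $N$ with quotient of finite rank, and let $A$ be the intersection of its finitely many $G$-conjugates. Then $Q=G/A$ has finite rank, and $A$ is a left $\Z_p[[Q]]$-module. For $\x=(x_1,\dots,x_k)\in G^k$ and $a_1,\dots,a_k\in A$ we have
\begin{equation}
\label{eq: fox}
w(a_1x_1,\dots,a_kx_k)\,w(\x)^{-1}=\sum_{i=1}^k w_i(\x)\,a_i,
\end{equation}
where $w_i(\x)\in\Z[Q]$ is the value of the $i$th Fox derivative of $w$. Each $w_i(\x)A$ is thus a closed subgroup with fewer than $2^{\aleph_0}$ elements, and so it is finite. The right ideal of $\Z_p[[Q]]$ generated by all the $w_i(\x)$ is generated by finitely many of them. Hence $\sum_{i,\x}w_i(\x)A$ is finite. It is normal in $G$, because the family of the $w_i(\x)$ is invariant under conjugation, and we may factor it out.

By~\eqref{eq: fox}, the word $w$ is now constant on the cosets of $A^k$. Without changing $w\{G\}$, we replace $G$ by a finitely generated closed subgroup that maps onto $Q$, and $A$ by its intersection with this subgroup. Since the open pro-$p$ subgroups of $Q$ are finitely presented, $A$ is then a finitely generated $\Z_p[[Q]]$-module. Consequently $G$ satisfies the ascending chain condition on closed normal subgroups. The closure $W$ of $w(G)$ is therefore topologically generated by finitely many conjugacy classes of $w$-values, and so $C_G(W)$ is open.

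As $w(Q)$ is finite, the linear group $Q$ satisfies a non-trivial law, and it is virtually soluble by the Tits alternative. Choose a soluble extra-powerful uniform open normal subgroup $U$ of $Q$ that acts trivially on $Z=W\cap A$. Proposition~\ref{prop: AR} provides a $\Z_p[[U]]$-submodule $A_0$ of $A$ such that $A_0\cap Z$ is trivial and $A/A_0$ has finite rank. Let $A_1$ be the intersection of the finitely many $G$-conjugates of $A_0$. Then $G/A_1$ is virtually pro-$p$ of finite rank, so $w(G/A_1)$ is finite. Since $W\cap A_1$ is trivial, $w(G)$ is finite.
\end{proof}

\end{document}
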